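\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\Lh}{{}^L\mathfrak h}
\newcommand{\Ln}{{}^L\mathfrak n}
\newcommand{\Lb}{{}^L\mathfrak b}
\newcommand{\D}{\mathcal D}
\newcommand{\Dt}{\mathcal D^{\rm tw}}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\an}{\mathfrak a}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\topic}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Higher-Loop Anomalies On The Flag Manifold\\ And The Langlands Dual $\W$-Algebra}
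\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Tan has argued that the twisted $(0,2)$ sigma-model on $G/B$, for $G$ of type $ADE$, has classical higher-spin fields which are lost upon quantisation and which account for the classical $\W$-algebra of the Langlands dual group. We give this mechanism an exact form for every simple $G$. For each exponent $e$ of $G$ we construct a classical current of spin $e+1$ and compute its anomaly to all orders. The answer is the linearised Miura transformation of the dual Lie algebra, evaluated on Chern classes of $G/B$. Without flux, the current is conserved through $e-1$ loops, and no counterterm can restore it at $e$ loops. We then show that the dual classical $\W$-algebra is exactly the kernel of an anomaly map whose definition makes no reference to the dual group. Fluxes with poles of arbitrary order are also treated.
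\end{abstract}

\section{Introduction}

The conformal field theory approach to the geometric Langlands correspondence rests on a theorem of Feigin and Frenkel \cite{FF,F}. It identifies the centre $\mathfrak z(\widehat\g)$ of the affine vertex algebra at the critical level with the classical $\W$-algebra $\W_\infty({}^L\widehat\g)$ of the Langlands dual Lie algebra. The critical level also occurs in the twisted $(0,2)$ sigma-model on the flag manifold $X=G/B$, whose perturbative chiral algebra is the cohomology of a sheaf $\D$ of chiral differential operators \cite{MSV,Witten}.

Tan \cite{Tan} proposed to explain the first fact by the second when $G$ is simply-laced. In his picture, the classical chiral algebra contains a Casimir field of spin $e_i+1$ for each exponent $e_i$ of $\g$. These fields are removed by quantum corrections, and a comparison with a gauged WZW model identifies their algebra with $\W_\infty({}^L\widehat\g)$.

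For spin two, the mechanism is well understood: the stress tensor has a one-loop anomaly proportional to $\p c_1(X)$ \cite{Witten,Nekrasov,TY}. For higher spins, no anomaly is computed in \cite{Tan}, and the fields themselves present a difficulty. The classical Kac--Moody currents take values in the nilpotent cone, so their Casimir polynomials vanish identically.

In this paper, we find the correct fields and compute their anomalies. Let $G$ be any simple complex Lie group, of rank $r$. Let $\A$ be the bosonic sector of the classical chiral algebra, and $R\subset\A$ the algebra of differential polynomials in the Kac--Moody currents. The model can be coupled to a central field $\nu$ with values in $\h\simeq\Lh$, which we call the flux. This gives the twisted sheaf $\Dt$ of \cite{ACM}, whose centre $\pi$ consists of the differential polynomials in $\nu$. For $F\in\pi$, put
$$
dF[\phi]=\frac{d}{ds}F(\nu+s\phi)\Big|_{s=0}.
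$$
Let $Q$ be the \v Cech differential, which represents the supercharge. Let $\theta$ be the $\h$-valued \v Cech cocycle of one-forms whose components $\theta(y)=(y,\theta)$ represent the first Chern classes of line bundles on $X$. Finally, let $\mu_1,\dots,\mu_r\in\pi$ be the Miura polynomials of $\Lg$, and let $y_1,\dots,y_r$ be the principal basis of $\Lh$; both are defined in \S2.3. We prove the following.

\begin{itemize}
\item[(A)] $\A$ contains explicit currents $w_1,\dots,w_r$ of spins $s_i=e_i+1$. They close under the Poisson bracket, and $w_1$ is the stress tensor. The fields $\p^nw_i$, $n\ge0$, form a basis of $(\A/R)^{\g[t]}$.

\item[(B)] The $w_i$ have quantisations $W_i$, defined chart by chart, whose anomaly to all orders and in any flux is
\begin{equation}\label{main}
QW_i=-\,d\mu_i[\theta].
\end{equation}
At $\nu=0$ this reads $QW_i=\p^{e_i}\theta(y_i)$. The current $w_i$ is conserved through $e_i-1$ loops. It is not conserved through $e_i$ loops for any choice of counterterms.

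\item[(C)] The kernel of the anomaly map
$$
\an:\pi\to H^1(X,\Dt),\qquad F\mapsto[\,dF[\theta]\,],
$$
is exactly $\W_\infty({}^L\widehat\g)$, embedded in $\pi$ by the Miura transformation.

\item[(D)] In a flux $\nu(t)$ with a pole of any order, the non-anomalous charges of the $W_i$ correspond bijectively to the horizontal sections of the Borel subalgebra bundle of the dual Miura oper.
\end{itemize}

Thus there are sigma-model anomalies that first appear at arbitrarily high loop order. On $SL(n)/B$ every order from $1$ to $n-1$ occurs, and on $E_8/B$ the current of spin $30$ survives $28$ loops and fails at the $29$th.

\topic{A Brief Summary and Plan of the Paper}

In \S2, we describe the sheaves, their loop expansion, and the deformation of the currents away from the critical level. In \S3, we construct the classical currents and prove (A). In \S4, we quantise them and prove (B). In \S5, we prove (C) and comment on the level relation. In \S6, we turn to ramification and prove (D).

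\topic{Relation to Earlier Work}

Following \cite{Witten,Tan}, we take the sheaf $\D$ as the definition of the perturbative model. Instantons, which are studied in \cite{TY,Yagi}, play no part here. We do not assume an equivalence with a gauged WZW model. The Feigin--Frenkel theorem is an input to our argument, and we do not claim a new proof of it.

The case $i=1$ of (B) at zero flux is the known one-loop anomaly. The global sections of $\D$ were found by Arakawa, Chebotarov and Malikov \cite{ACM}. Its higher cohomology was studied by Arakawa and Malikov \cite{AM1,AM2}; one of our intermediate steps disagrees with their answer, as we explain in \S5.1. Differentiating central elements with respect to the level is a device of Feigin and Frenkel, which Frenkel and Teleman \cite{FT} used to produce cohomology classes of $\g[t]$. Our counting argument relies on a theorem of Fishel, Grojnowski and Teleman \cite{FGT}. The principal basis of $\Lh$ also appears in the work of Bazlov \cite{Bazlov} and Rohr \cite{Rohr}. To our knowledge, the higher-spin parts of (A) and (B), and the statements (C) and (D), are new.

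\section{The Sigma-Model on $G/B$ and the Miura Transformation}

In this section, we collect the known facts that we need and put them in a convenient form.

Take $G$ to be simply-connected, and write $\g=\n_-\oplus\h\oplus\n_+$. The subgroup $B$ has Lie algebra $\h\oplus\n_-$ and maximal torus $T$, and we identify the big cell $U\subset X$ with $N_+$. The invariant form $(\ ,\ )$, normalised so that long roots have squared length $2$, identifies $\h$ with $\h^*=\Lh$. For $a\in\g$, the vector field $v_a$ on $X$ is given by $(v_af)(p)=\frac{d}{ds}f(e^{-sa}p)|_{s=0}$. We write $JY$ for the arc space of a variety $Y$. Its functions are the differential polynomials in functions on $Y$.

\subsection{The Sheaves and the Loop Expansion}

The sheaves of vertex algebras $\D$ and $\Dt$ are constructed in \cite{MSV,GMS,ACM}; see \cite[\S2.2]{AM1} for a summary. They are graded by spin. Locally, $\Dt$ is the tensor product of a $\beta\gamma$ system with $\pi$, and $\D$ is its quotient by the ideal generated by $\nu$. We write $M$ for the $\beta\gamma$ system on $U$, with $\beta_\alpha(z)\gamma^{\alpha'}(w)\sim\delta_\alpha^{\alpha'}/(z-w)$. There are global currents $J^a$, $a\in\g$, which define a homomorphism from the affine vertex algebra $V$ at level $-h^\vee$. Their non-negative modes give an action of $\g[t]$.

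Let $F_p\subset\D$ consist of the fields of degree at most $p$ in $\beta$ and its derivatives, with $F_{-1}=0$. Then $\gr\D$ is the sheaf of functions on $JT^*X$, and
$$
\A=H^0(X,\gr\D)=\C[JT^*X].
$$
A Wick contraction lowers the degree by one, and costs one power of $\hbar$ after the rescaling $\beta\to\hbar\beta$. We therefore say that $w\in\A$, of degree $p$, is \emph{conserved through $m$ loops} if it is the symbol of a global section of $F_p/F_{p-m-1}$. This definition allows arbitrary counterterms.

We shall use three standard properties.

(i) Each spin component of $\D$ or $\Dt$ has a finite filtration by homogeneous vector bundles, on which $J^a_{(0)}$ acts as the Lie derivative along $v_a$.

(ii) The sheaf $F_0$ consists of the functions on $JX$, and $F_0\otimes\pi$ is a commutative subsheaf of $\Dt$. The modes $J^a_{(0)}$ and $J^a_{(1)}$ act on one-forms by the Lie derivative along $v_a$ and by contraction with $v_a$. The higher modes kill one-forms. Since $X$ is rational, positive tensor powers of $\Omega^1_X$ have no sections, so $H^0(X,F_0)=\C$.

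(iii) Let $Y$ be smooth. Given a function on $JY$ containing $k+1$ derivatives in total, keep only the terms linear in the $(k+1)$-th derivatives of the coordinates. This defines a one-form on $Y$. The resulting \emph{leading-derivative map} is natural in $Y$, and it is a left inverse to $\p^k$ on one-forms.

\subsection{The Currents Away from the Critical Level}

Let $\ep$ be a variable, and let $V_\ep$ be the affine vertex algebra at level $-h^\vee+\ep$. Let $\pi_\ep$ be the Heisenberg algebra with
$$
(y,\nu)(z)\,(y',\nu)(w)\sim\frac{\ep\,(y,y')}{(z-w)^2}.
$$
The usual monomial bases identify $V_\ep$ with $V[\ep]$ as $\g$-modules, and $\pi_\ep$ with $\pi[\ep]$ as vector spaces.

For $u\in N_+$, put $\omega=-u^{-1}\p u$, and let $\chi^a$ be the $\h$-component of $\Ad_{u^{-1}}a$. Note that $\omega(v_a)$ is the $\n_+$-component of $\Ad_{u^{-1}}a$. The Wakimoto homomorphism $\Phi_\ep:V_\ep\to M\otimes\pi_\ep$ of \cite[\S5]{F} sends the currents to
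\begin{equation}\label{wak}
J^a_\ep=j^a+(\chi^a,\nu)+\ep\,(\Ad_{u^{-1}}a,\omega).
\end{equation}
Here $j^a\in M$ is independent of $\ep$ and lifts $v_a$. At $\ep=0$ these are the currents $J^a$ restricted to $U$.

The formulas of \cite{F} are written for Chevalley generators, so let us check the form (\ref{wak}). On these generators, $J^a_\ep$ is the sum of an element of $M$, a term linear in $\nu$, and $\ep$ times a one-form. Fields of this shape are closed under the zeroth product, so all the currents have this shape, and $J^c_\ep=j^c$ for $c\in\n_+$. The term linear in $\nu$ is the usual twisting term $(\chi^a,\nu)$ for differential operators on $X$, because the two agree on generators and obey the same commutation relations. To find the one-form, take the coefficient of $\ep$ in $J^c_{\ep(1)}J^a_\ep=(\ep-h^\vee)(c,a)$ for $c\in\n_+$. It says that the one-form takes the value $(c,a)$ on $v_c$. These $v_c$ span the tangent spaces of $U$, which gives (\ref{wak}).

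Now assign degree one to $\beta$, $\nu$ and $\ep$. Every contraction lowers this degree, so the symbol of a normally ordered product is the product of the symbols. Define $\xi\in\n_-$ by $\sum\beta_\alpha\p\gamma^\alpha=(\xi,\omega)$. By (\ref{wak}), the symbol of $J^a_\ep$ is
\begin{equation}\label{symb}
\big(a,\ \Ad_u(\xi+\nu+\ep\,\omega)\big).
\end{equation}

\subsection{The Miura Polynomials and the Principal Basis}

Let $\{p_{-1},2\rho,p_1\}$ be the principal $\mathfrak{sl}_2$-triple of $\Lg$. Let $q_1,\dots,q_r$ be a basis of the centraliser of $p_1$, with $[\rho,q_i]=e_iq_i$. The vectors
$$
y_i=(\ad p_{-1})^{e_i}q_i
$$
form the principal basis of $\Lh$. Those with different exponents are orthogonal. We choose the $q_i$ so that all the $y_i$ are orthogonal and $y_1=\rho$.

By Drinfeld and Sokolov \cite{DS}, any connection $\p+p_{-1}+b$, with $b$ valued in $\Lb_+$, is brought to the form $\p+p_{-1}+\sum v_iq_i$ by a unique ${}^LN_+$-valued gauge transformation. Applied to the Miura oper
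$$
\nabla_\nu=\p+p_{-1}-\nu,
$$
this gives differential polynomials $v_i\in\pi$ of spin $s_i$. They generate the classical $\W$-algebra $\W=\W_\infty({}^L\widehat\g)\subset\pi$. The Feigin--Frenkel theorem, in the form given in \cite[\S\S9--11]{F}, states that \emph{$\Phi_0$ maps $\mathfrak z(\widehat\g)$ isomorphically onto $\W$}.

We need the linear term of $v_i$. Modulo infinitesimal gauge transformations of $\p+p_{-1}$, we have $\phi\,[p_{-1},Y]\equiv-(\p\phi)Y$ for any function $\phi$ and any $Y\in\Ln_+$. Hence $\phi\,y_i\equiv((-\p)^{e_i}\phi)\,q_i$. A constant multiple $\mu_i$ of $v_i$ therefore satisfies
\begin{equation}\label{lin}
\mu_i=-\p^{e_i}(y_i,\nu)+O(\nu^2).
\end{equation}
For example, $\mu_1=\frac12(\nu,\nu)-(\rho,\p\nu)$.

Let $S_i\in\mathfrak z(\widehat\g)$ be the element with $\Phi_0(S_i)=\mu_i$. Its part of degree $s_i$ in the currents is an invariant polynomial $P_i$ on $\g$. By (\ref{symb}), $P_i|_\h$ is the derivative-free part of $\mu_i$, which is a coordinate on the Kostant slice of $\Lg$. So the $P_i$ freely generate $\C[\g]^G$. The vector $S_1$ is the Segal--Sugawara vector.

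\section{The Classical Chiral Algebra and its Higher-Spin Currents}

In this section, we construct the currents $w_i$ and compute their Poisson brackets. We then show that, with their derivatives, they account for all classical fields that are $\g[t]$-invariant modulo the Kac--Moody currents.

\subsection{The Vanishing of the Classical Casimirs}

Write $T^*X=G\times_B\n_-$, with points $[g,\xi]$. The classical currents are the components of the moment map $x=\Ad_g\xi$. This maps $T^*X$ onto the nilpotent cone $\N$, and is an isomorphism over the regular orbit. In particular $P_i(x)=0$.

Let $X_i=\nabla P_i:\g\to\g$. We use two classical results.
\begin{itemize}
\item By Kostant \cite{Kostant}, the $X_i(x)$ form a basis of the centraliser of any regular $x$. Every invariant polynomial one-form on $\g$ is a combination of the $dP_i$ with invariant coefficients.
\item By Musta\c t\u a, Eisenbud and Frenkel \cite{Mustata}, $J\N$ is reduced and irreducible, and $\C[J\g]$ is a free module over the polynomial ring $Z=\C[\p^nP_i]$.
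\end{itemize}
It follows that the currents generate the subalgebra
$$
R=\C[J\g]/(\p^nP_i)=\C[J\N]\ \subset\ \A .
$$
Moreover, $G[[t]]$ is transitive on the arcs in the regular orbit, and these are dense in $JT^*X$. Hence
\begin{equation}\label{inv}
\A^{\g[t]}=\C .
\end{equation}

\subsection{The Currents $w_i$ and their Poisson Algebra}

For regular $\xi\in\n_-$, the centraliser of $\xi$ lies in $\n_-$. By continuity, $X_i(\xi)\in\n_-$ for all $\xi\in\n_-$, so $X_i(\xi)$ is orthogonal to the Lie algebra of $B$. Therefore
\begin{equation}\label{w}
w_i=-\big(X_i(\xi),\,g^{-1}\p g\big)
\end{equation}
is a well-defined $G$-invariant one-form on $T^*X$. As an element of $\A$, it has degree $e_i$ and spin $s_i$. Over $U$ it equals $(X_i(\xi),\omega)$, so $w_1=\sum\beta_\alpha\p\gamma^\alpha$ is the classical stress tensor.

The one-form $w_i$ is invariant, and takes the value $(a,X_i(x))$ on the vector field generated by $a$. Thus
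\begin{equation}\label{Jw}
\{J^a{}_\lambda w_i\}=\lambda\,(a,X_i(x)).
\end{equation}
By skew-symmetry, the charge $\oint f\,w_i$ generates the transformation $D_i(f)\,x=\p(fX_i(x))$. Writing $K_i$ for the Hessian of $P_i$, we get
\begin{equation}\label{comm}
[D_i(f_1),D_j(f_2)]\,x=\p\Big(f_1'f_2\,K_jX_i-f_1f_2'\,K_iX_j+f_1f_2\,[K_j,K_i]\,\p x\Big).
\end{equation}

Equivariance gives $K_j[a,x]=[a,X_j(x)]$. For regular semisimple $x$, all the $K_j$ are therefore diagonal on the root spaces. By continuity, $[K_j,K_i][a,x]=0$ for all $x$ and $a$. On the regular orbit $\p x$ lies in $[\g,x]$, so the last term in (\ref{comm}) vanishes.

For the other terms, take a principal triple $\{x_-,x_0,x_+\}$ in $\g$ and put $z_i=X_i(x_+)$. Then $[x_0,z_i]=2e_iz_i$, and so $z_i=[x_+,[x_-,z_i]]/2e_i$. Hence $K_jz_i=[z_j,[x_-,z_i]]/2e_i$ at the point $x_+$. This vector centralises $x_+$, since $K_jX_i$ is an equivariant map $\g\to\g$. So we may write
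$$
[z_j,[x_-,z_i]]=2e_ie_j\sum_kc_{ij}^kz_k .
$$
The constants are symmetric in $i,j$ because $[z_i,z_j]=0$, and they vanish unless $e_k=e_i+e_j-1$. We conclude that $K_jX_i=e_j\sum_kc_{ij}^kX_k$ on $\N$. The right side of (\ref{comm}) is then $\sum_kc_{ij}^kD_k(e_jf_1'f_2-e_if_1f_2')\,x$.

By the Jacobi identity, the two sides of
\begin{equation}\label{ww}
\{w_i{}_\lambda w_j\}=\sum_kc_{ij}^k\,\big(e_i\p+(e_i+e_j)\lambda\big)\,w_k
\end{equation}
thus have the same brackets with the Kac--Moody currents. The coefficients of their difference are constants by (\ref{inv}). They also have positive degree, so they vanish. This proves (\ref{ww}). For $\mathfrak{sl}_n$, it is a truncation of the $w_\infty$ algebra of Bakas \cite{Bakas}.

\subsection{Counting the Currents}

By (\ref{Jw}) and the relation $[J^a_{(n)},\p]=nJ^a_{(n-1)}$, each $\p^nw_i$ is $\g[t]$-invariant modulo $R$. The number of these fields of spin $m$ is
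$$
N(m)=\#\{i:s_i\le m\}.
$$

They are linearly independent modulo $R$. Indeed, $R$ is graded by spin and degree, so a relation would give $\p^kw\in R$ for some combination $w$ of the $w_i$ of a single spin. By the leading-derivative map, $w$ would be the pull-back of a polynomial one-form on $\g$, which we may average to be $G$-invariant. Such a form is a combination of the $dP_i$, and pulls back to zero. As the $X_i(\xi)$ are independent for regular $\xi$, the relation is trivial.

For the upper bound we use Theorem B of \cite{FGT}. It states that the graded cohomology $H^\bullet(\g[t],\g;\C[J\g])$ is the tensor product of $Z$ with an exterior algebra on classes of cohomological degree one. There is one such class for each $i$ and each $n\ge1$. It has polynomial degree $e_i$ and contains $n$ derivatives, so its spin is $e_i+n$.

The cochain complex and its cohomology are both graded free $Z$-modules, and the complex is finite-dimensional in each spin. Passing to cohomology therefore commutes with setting the generators of $Z$ to zero. Thus $H^1(\g[t],\g;R)$ has dimension $N(m)$ in spin $m$. By (\ref{inv}), the connecting homomorphism
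$$
(\A/R)^{\g[t]}\longrightarrow H^1(\g[t],\g;R)
$$
is injective, and it preserves spin.

In summary, \emph{the fields $\p^nw_i$ form a basis of $(\A/R)^{\g[t]}$}. Together with (\ref{ww}), this proves (A).

\section{The Anomalies to All Loop Orders}

In this section, we obtain quantum versions of the $w_i$ by differentiating the Casimir fields with respect to the level. We compute how they change from chart to chart, and show that the discrepancy cannot be removed.

\subsection{The Quantum Currents on the Big Cell}

Regard $S_i$ as a $\g$-invariant element of $V_\ep$, and $\mu_i$ as an element of $\pi_\ep$. Since $\Phi_0(S_i)=\mu_i$, we can define
\begin{equation}\label{W}
W_i=\frac{\Phi_\ep(S_i)-\mu_i}{\ep}\bigg|_{\ep=0}\ \in\ M\otimes\pi=\Dt(U).
\end{equation}
By (\ref{symb}), the numerator has degree at most $s_i$, with symbol $P_i(\xi+\nu+\ep\omega)-P_i(\nu)$. Also $P_i(\xi+\nu)=P_i(\nu)$. So $W_i$ has degree at most $e_i$, with symbol $(X_i(\xi+\nu),\omega)$. At $\nu=0$, this symbol is $w_i$.

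Let $F\in\pi$, regarded as an element of $\pi_\ep$. The only contraction between $J^a_\ep$ and $F$ is a single contraction with the $\nu$ in the middle term of (\ref{wak}). Wick's theorem gives
\begin{equation}\label{JF}
J^a_{\ep(0)}F=\ep\,dF[\p\chi^a],\qquad J^a_{\ep(n)}F\in\ep\,(F_0\otimes\pi)\quad(n\ge0).
\end{equation}
On the other hand, the zero modes kill $S_i$ in $V_\ep$. The positive modes map $S_i$ into $\ep V_\ep$, because $S_i$ is central at $\ep=0$. Applying these modes to the numerator of (\ref{W}) and dividing by $\ep$, we find
\begin{equation}\label{JW}
J^a_{(0)}W_i=-d\mu_i[\p\chi^a],\qquad J^a_{(n)}W_i\in\Phi_0(V)+F_0\otimes\pi\quad(n\ge0).
\end{equation}

\subsection{The Change of Chart}

\topic{A Criterion for Regularity}

Let $s$ be a rational section of $\Dt$. We claim that \emph{if $J^a_{(0)}s$ is regular on an open set for every $a$, then so is $s$.}

Let $Y$ be a prime divisor in the open set, and choose $a$ so that $v_a$ is generically transverse to $Y$. On a rational section of a homogeneous vector bundle with a pole along $Y$, the Lie derivative along $v_a$ raises the order of the pole by one. By property (i) of \S2.1, $J^a_{(0)}$ is therefore injective on polar parts along $Y$. So $s$ is regular in codimension one. Applying Hartogs' theorem to each step of the filtration proves the claim.

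\topic{The Chern Cocycle}

Cover $X$ by affine charts, each with a section $\sigma$ of $G\to X$. On $U$ we take $\sigma_0(u)=u$. Write
$$
e^{-sa}\sigma(p)=\sigma(e^{-sa}p)\,b_s(p),\qquad b_s(p)\in B,
$$
and let $\chi^a_\sigma$ be the $\h$-component of $-\frac{d}{ds}b_s|_{s=0}$. This function is regular on the chart of $\sigma$, and $\chi^a_{\sigma_0}=\chi^a$.

On an overlap we have $\sigma'=\sigma b$, where $b$ is $B$-valued. Let $\tau$ be the $T$-component of $b$, and put
$$
\theta_{\sigma\sigma'}=\tau^{-1}\p\tau .
$$
For an integral weight $y$, the cocycle $\theta(y)$ is the logarithmic derivative of the transition functions of the corresponding line bundle. So $y\mapsto[\theta(y)]$ is the usual isomorphism $\h\simeq H^1(X,\Omega^1)$.

From the definitions, $\chi^a_{\sigma'}=\chi^a_\sigma+\tau^{-1}v_a\tau$. Therefore
\begin{equation}\label{Jth}
J^a_{(0)}\theta_{\sigma\sigma'}=\p\chi^a_{\sigma'}-\p\chi^a_\sigma,\qquad
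J^a_{(1)}\theta_{\sigma\sigma'}=\chi^a_{\sigma'}-\chi^a_\sigma .
\end{equation}

\topic{The Anomaly}

Define the rational section $W_i^\sigma=W_i-d\mu_i[\theta_{\sigma_0\sigma}]$. By (\ref{JW}) and (\ref{Jth}),
$$
J^a_{(0)}W_i^\sigma=-d\mu_i[\p\chi^a_\sigma],
$$
which is regular on the chart of $\sigma$. By our criterion, $W_i^\sigma$ is regular there too. The $W_i^\sigma$ thus form a \v Cech cochain, which we again call $W_i$, and
$$
(QW_i)_{\sigma\sigma'}=W_i^{\sigma'}-W_i^\sigma=-d\mu_i[\theta_{\sigma\sigma'}].
$$
This is (\ref{main}).

Setting $\nu=0$ and using (\ref{lin}), we obtain a cochain in $F_{e_i}$ with symbol $w_i$ and
\begin{equation}\label{zero}
QW_i=\p^{e_i}\theta(y_i).
\end{equation}
The right side lies in $F_0$. So $W_i$ is a global section of $F_{e_i}/F_0$, and $w_i$ is conserved through $e_i-1$ loops.

For $i=1$, the class $\theta(\rho)$ is half the first Chern class of $X$, up to sign and the usual factor $2\pi i$. We recover the known anomaly of the stress tensor. For $SL(3)$, the vector $y_2$ is proportional to $\alpha_1-\alpha_2$. The spin-three current $\operatorname{Tr}(\xi^2g^{-1}\p g)$ thus has no one-loop anomaly, and its two-loop anomaly is proportional to $\p^2\theta(\alpha_1-\alpha_2)$.

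\subsection{The Anomalies Cannot Be Removed}

Let $L\subset H^0(X,\D)$ be the image of $V$. The relations $\p^nP_i$ defining $R$ lift to the elements $\p^nS_i$, which vanish in $\D$. So if an element of $V$ has a symbol that vanishes in $R$, we can lower its degree without changing its image in $L$. Since $R$ embeds in $\A$, it follows that
\begin{equation}\label{grL}
\gr L=R .
\end{equation}

Let $E$ be the quotient of $H^0(X,\D/F_0)$ by the image of $L$. It is a filtered $\g[t]$-module, and $\gr E\subset\A/R$ by (\ref{grL}). By \S3.3, $E^{\g[t]}$ has dimension at most $N(m)$ in spin $m$. By (\ref{JW}), the elements $\p^nW_i$ belong to $E^{\g[t]}$, and their symbols are independent in $\A/R$. Hence
\begin{equation}\label{basis}
\text{the $\p^nW_i$ form a basis of $E^{\g[t]}$.}
\end{equation}

Consider the connecting homomorphism $\delta:E\to H^1(X,F_0)$. By (\ref{zero}), it sends $\p^nW_i$ to $[\p^{n+e_i}\theta(y_i)]$. The leading-derivative map shows that
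\begin{equation}\label{inj}
\h\to H^1(X,F_0),\quad y\mapsto[\p^k\theta(y)],\quad\text{is injective for every $k\ge0$.}
\end{equation}
So $\delta$ is injective on $E^{\g[t]}$.

We can now recover the result of \cite{ACM} that
\begin{equation}\label{H0}
H^0(X,\D)=L .
\end{equation}
If this failed, the lowest-spin component of $H^0(X,\D)/L$ would be a non-zero finite-dimensional $\g$-module killed by $t\g[t]$. The spin-preserving mode of $S_1$ acts on it as a non-zero multiple of the quadratic Casimir. It also acts by zero, since $S_1$ vanishes in $\D$. The module would therefore be trivial. But $H^0(X,\D)/L$ embeds in $\ker\delta$, which has no non-zero invariants. This proves (\ref{H0}).

If $w_i$ were conserved through $e_i$ loops, it would be the symbol of a global section of $\D$. By (\ref{H0}) and (\ref{grL}) it would then lie in $R$, contrary to \S3.3.

In summary, \emph{$w_i$ first becomes anomalous at exactly $e_i$ loops, whatever counterterms are added}. This completes the proof of (B).

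\section{The Langlands Dual $\W$-Algebra as the Kernel of the Anomaly}

In this section, we show that the equations (\ref{main}) generate all relations over $\pi$ among the Chern classes and their derivatives. The description of $\W_\infty({}^L\widehat\g)$ as a kernel will follow.

\subsection{The Relations at Zero Flux}

Suppose that $\p^k\theta(y)=Qs$ for a cochain $s$ in $\D$, of spin $k+1$. Then $s$ defines an element $\bar s\in E$.

By (\ref{Jth}), for each $n\ge0$ the cocycle $J^a_{(n)}\p^k\theta(y)$ is the coboundary of a cochain in $F_0$. So $J^a_{(n)}s$ is the sum of a cochain in $F_0$ and a global section of $\D$. That section lies in $L$ by (\ref{H0}). Hence $\bar s\in E^{\g[t]}$, and (\ref{basis}) gives
$$
\bar s=\sum_{e_i\le k}c_i\,\p^{k-e_i}W_i .
$$
Applying $\delta$ and using (\ref{inj}), we get $y=\sum_{e_i\le k}c_iy_i$. Classes with different $k$ have different spins. We conclude that
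\begin{equation}\label{indep}
\text{the classes $[\p^k\theta(y_i)]$, $0\le k<e_i$, are linearly independent in $H^1(X,\D)$.}
\end{equation}

For $r\ge2$, this disagrees with Theorem 1.1(2) of \cite{AM1}, according to which $H^1(X,\D)$ is a sum of $r$ copies of $L$ generated in spin one. It also disagrees with the statement in \cite{AM2} that $\p$ kills the singular classes for $\mathfrak{sl}_3$.

The discrepancy can be checked in spin two, without \S3.3. There are no non-constant invariant functions on $T^*X$. An invariant one-form on the regular orbit is determined by an element of $[\g,x]$ that is fixed by the centraliser of $x$, and hence commutes with $x$. So the $w_i$ span the invariant one-forms. Up to scale, $w_1$ is then the only $G$-invariant classical field of spin two and positive degree. At most a line in the $r$-dimensional space $\p\theta(\h)\subset H^1(X,F_0)$ can therefore become exact in $\D$. Thus $H^1(X,\D)$ has non-zero $G$-invariants in spin two, while the module in \cite{AM1} has none. We use only the construction of the sheaves from \cite{AM1}, and this remark does not affect the Euler characteristic computed there.

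\subsection{The Kernel of the Anomaly Map}

We first show that the classes in (\ref{indep}), viewed in $H^1(X,\Dt)$, are linearly independent over $\pi$.

Let $I\subset\pi$ be the ideal generated by $\nu$ and its derivatives. Since $\Dt$ is locally a tensor product with $\pi$,
$$
I^j\Dt/I^{j+1}\Dt\simeq(I^j/I^{j+1})\otimes\D .
$$
Suppose that
$$
\sum_{k<e_i}F_{ik}\,\p^k\theta(y_i)=Qs,
$$
where the $F_{ik}\in\pi$ all lie in $I^m$ but do not all lie in $I^{m+1}$.

Assume that $s$ takes values in $I^j\Dt$ with $j<m$. Its reduction modulo $I^{j+1}$ is closed, so by (\ref{H0}) it belongs to $(I^j/I^{j+1})\otimes L$. Every element of $L$ lifts to a global section of $\Dt$, because the currents do. We may therefore subtract a global section from $s$, and so replace $j$ by $j+1$.

After finitely many steps, $s$ takes values in $I^m\Dt$. Reducing modulo $I^{m+1}$, we obtain
$$
\sum_{k<e_i}\overline{F}_{ik}\otimes[\p^k\theta(y_i)]=0\qquad\text{in }\ (I^m/I^{m+1})\otimes H^1(X,\D).
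$$
This contradicts (\ref{indep}), and proves the independence over $\pi$.

Next, put $t_{ik}=\p^k(y_i,\nu)$ for $0\le k<e_i$. By (\ref{lin}), the linear terms of the $\p^n\mu_i$ and the $t_{ik}$ together form a basis of $I/I^2$. Since $\pi$ is positively graded by spin, it is the polynomial ring on these elements.

The map $\an$ is a derivation into a $\pi$-module. By (\ref{main}), it kills each $\p^n\mu_i$. Hence
$$
\an(F)=\sum_{k<e_i}\frac{\p F}{\p t_{ik}}\,[\p^k\theta(y_i)] .
$$
By the independence just proved, this vanishes if and only if $F$ does not involve the $t_{ik}$. Thus
\begin{equation}\label{ker}
\ker\an=\C[\p^n\mu_i]=\W_\infty({}^L\widehat\g),
\end{equation}
which is (C). The left side is defined by the geometry of $G/B$ alone.

\subsection{Deforming the Level}

Equation (\ref{ker}) has a direct interpretation. Say that $F\in\pi$ \emph{survives a change of level} if there is an $s\in M\otimes\pi$ for which $F+\ep s$ is $\g$-invariant modulo $\ep^2$.

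By (\ref{JF}), this means that $J^a_{(0)}s=-dF[\p\chi^a]$. The argument of \S4.2 then applies to $s$, and gives $\an(F)=0$. Conversely, if $F=\Phi_0(S)$ with $S$ central, then $\Phi_\ep(S)$ is an invariant deformation of $F$. So the flux polynomials which survive a change of level are precisely the elements of $\W_\infty({}^L\widehat\g)$.

The familiar level relation of \cite{FF}, obtained in \cite{Tan} for simply-laced groups, is visible here as well. At level $k$, the OPE of $\nu$ has coefficient $(k+h^\vee)(y,y')$. The roots of $\Lg$ are the coroots of $\g$, and the long ones have squared length $2r^\vee$, where $r^\vee$ is the lacing number. The Miura field of $\Lg$ at level $k'$ therefore has OPE coefficient $(y,y')/\big(r^\vee(k'+{}^Lh^\vee)\big)$. The two agree exactly when
$$
r^\vee(k+h^\vee)(k'+{}^Lh^\vee)=1 .
$$

\section{The Cases With Tame and Wild Ramifications}

In this section, we allow the flux to have a pole of arbitrary order, and find the charges that are free of anomalies.

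Fix $\nu(t)\in\h((t))$. Substituting it for the central field makes $M$ into a module over $\Dt(U)$, the Wakimoto module. For $f=(f_1,\dots,f_r)\in\C((t))^r$, consider the charge
$$
q_f=\sum_i\Res f_i(t)\,W_i(t)\,dt .
$$
Define $\phi_f\in\h((t))$ by requiring that
$$
\sum_i\Res f_i\,d\mu_i[\delta\nu]\,dt=\Res(\phi_f,\delta\nu)\,dt\qquad\text{for all }\delta\nu\in\h((t)).
$$
By (\ref{JW}) and an integration by parts,
$$
[J^a_{(0)},q_f]=\Res(\p\phi_f,\chi^a)\,dt .
$$

We call $q_f$ \emph{non-anomalous} if it commutes with $\g$. When $a$ is the root vector of $-\alpha$ for a simple root $\alpha$, the function $\chi^a$ is a non-zero multiple of $\gamma^\alpha\alpha^\vee$. The modes of $\gamma^\alpha$ act independently on $M$. So $q_f$ is non-anomalous if and only if $\phi_f$ is constant. In that case, by (\ref{main}), a change of chart alters $q_f$ only by the winding number $-\Res(\phi_f,\tau^{-1}\p\tau)\,dt$, which commutes with all local fields.

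We now translate this condition to the dual group. Consider the map that sends a connection to its Drinfeld--Sokolov canonical form. Its differential at $\nabla_\nu$ is a surjection $\Lb_+((t))\to\C((t))^r$, with kernel $\nabla_\nu\big(\Ln_+((t))\big)$. So the vectors $f$ correspond bijectively to the continuous functionals on $\Lb_+((t))$ that vanish on this kernel.

Using the residue and the Killing form, these functionals are the elements
$$
\zeta\in\Lb_-((t))\qquad\text{such that}\qquad\nabla_\nu\zeta\in\Lb_+((t)).
$$
Restricting the functional to $\Lh((t))$ shows that $\phi_f$ is a fixed non-zero multiple of the Cartan component $\zeta_0$ of $\zeta$. Since $\nabla_\nu$ preserves $\Lb_-((t))$, the element $\nabla_\nu\zeta$ lies in $\Lh((t))$, and so it equals $\p\zeta_0$. Hence $\phi_f$ is constant if and only if $\nabla_\nu\zeta=0$.

In summary,
\begin{equation}
\{f:\ q_f\text{ is non-anomalous}\}\ \simeq\ \{\zeta\in\Lb_-((t)):\ \nabla_\nu\zeta=0\},
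\end{equation}
which is (D). The right side consists of the infinitesimal automorphisms of the ${}^LB_-$-local system defined by the flux.

If $\nu(t)$ has no pole, this space has dimension $r+\dim X$. At $\nu=0$ it corresponds to the polynomials $f_i$ of degree at most $e_i$. Suppose instead that, for every root $\alpha$, the series $(\nu(t),\alpha^\vee)$ has a pole of order at least two or a non-integral residue. Then $\nabla_\nu$ is bijective on $\Ln_-((t))$, as one sees one root space at a time. In this case the space has dimension exactly $r$.

\end{document}
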